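\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\Op{\mathcal O}
\def\F{\mathcal F}
\def\Hs{\mathcal H}
\def\Om{\Omega}
\def\ga{\gamma}
\def\de{\delta}
\def\al{\alpha}
\def\zt{\zeta}
\begin{document}
\title{Multiple harmonic sums and the twist-three Bethe equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic Bethe equations of planar $\mathcal N=4$ super Yang--Mills theory attach to each even spin $M$ a power series $\ga(M)$, the anomalous dimension of the twist-three ground state. Since 2007 its $\ell$-loop coefficient has been conjectured to be a combination of multiple harmonic sums of argument $M/2$, with positive indices and uniform weight $2\ell-1$. We prove this for every $\ell$. In fact we obtain a stronger formula, involving only sums with odd indices, which also implies reciprocity to all orders. We show in addition that reciprocity alone allows exponentially more sums than those with odd indices.
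\end{abstract}

\section{Introduction}
Many quantities in perturbative gauge theory turn out to be expressible in terms of the multiple harmonic sums
\begin{equation}\label{S}
S_{i_1,\dots,i_k}(n)=\sum_{n\ge n_1\ge\dots\ge n_k\ge1}\frac1{n_1^{i_1}\cdots n_k^{i_k}}
\end{equation}
and their alternating versions. The weight of (\ref{S}) is $i_1+\dots+i_k$, and the zeta value $\zt(k)$ is given weight $k$. The principle of maximal transcendentality, due to A.~V.~Kotikov and L.~N.~Lipatov \cite{KL}, predicts that certain anomalous dimensions in $\mathcal N=4$ super Yang--Mills theory involve at $\ell$ loops only terms of weight $2\ell-1$.

Here we study the ground state of twist three and even spin $M$ in the $sl(2)$ sector. The asymptotic Bethe equations \cite{BS,BES}, recalled in \S3, are a system of $M$ equations in $M$ unknowns, and they determine a formal series
$$
\ga(M)=\sum_{\ell\ge1}\ga_\ell(M)g^{2\ell}.
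$$
Although the size of the system grows with $M$, the first coefficients are simply
\begin{equation}\label{low}
\ga_1(2n)=8S_1(n),\qquad \ga_2(2n)=-8S_3(n)-16S_1(n)S_2(n).
\end{equation}
M.~Beccaria \cite{B} and Kotikov, Lipatov, A.~Rej, M.~Staudacher and V.~N.~Velizhanin \cite{KLRSV} proposed that $\ga_\ell(2n)$ is a combination of the sums (\ref{S}), with positive indices and with zeta values as coefficients, of total weight $2\ell-1$. They found formulas through four loops by fitting such a combination to finitely many values of $n$. The five- and six-loop formulas of \cite{BFLZ,V} were also obtained by fitting. Analytic solutions at the first few orders are given in \cite{KRZ,BBKZ}, but as far as we know the assumption behind the fits has not been proved for general $\ell$.

We prove it in Theorem 5.2 below. It follows from a more precise result (Theorem 5.1), which says that
$$
\ga(2n)=\sum_{\ell\ge1}g^{2\ell}P_\ell\bigl(n;\tfrac14\ga(2n)\bigr),
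$$
where $P_\ell(n;\de)$ has weight $2\ell-1$ and is built from sums $\Om_I(n;\de)$ whose indices are all odd and whose denominators are shifted by $\de$. The number of these sums in a given weight is a Fibonacci number, so this is a considerable restriction.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$\ell$ & 1&2&3&4&5&6\\ \hline
all sums of weight $2\ell-1$ & 1&4&16&64&256&1024\\ \hline
sums with odd indices & 1&2&5&13&34&89\\ \hline
\end{tabular}
\end{center}
The formula also implies the reciprocity property of \cite{DM,BK}, which was checked at twist three through four loops in \cite{BDM}. All our results concern the asymptotic Bethe equations, with the dressing phase included. From five loops on, the anomalous dimension of the gauge theory also receives wrapping corrections, and we do not treat these.

The proof avoids solving the equations order by order. Instead we construct a transformation, of Darboux--Schlesinger type (cf.\ \cite{Bo}), that raises $n$ by one. Its coefficients are homogeneous series in $1/(n+\de)$, so iterating it produces harmonic sums of uniform weight. (A homogeneous recursion in the upper limit is put to a similar use, for a different problem, in \cite{HMSW}.) Moreover, it is inverted by changing the sign of $n+\de$, and this forces the indices to be odd.

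The plan is as follows. In \S2 we introduce the sums $\Om_I(n;\de)$. We rewrite the Bethe equations in \S3, construct the transformation in \S4, and prove the main results in \S5. Reciprocity is discussed in \S6, and in \S7 we carry out the method through two loops.

\section{Harmonic Sums with Odd Indices}
A composition $I=(i_1,\dots,i_k)$ has weight $|I|=i_1+\dots+i_k$ and length $k$. We call it odd if all its parts are odd, and we count the empty composition as odd. Put $\Om_\emptyset=1$ and
$$
\Om_I(n;\de)=\sum_{n\ge n_1\ge\dots\ge n_k\ge1}\frac{2^{-e}}{(n_1+\de)^{i_1}\cdots(n_k+\de)^{i_k}},
$$
where $e$ is the number of $j$ with $n_j=n_{j+1}$. The sums $\Om_I(n)=\Om_I(n;0)$ appear in \cite{BF}, and are truncations of the interpolated zeta values of S.~Yamamoto \cite{Y} with parameter $\frac12$.

Let $\Hs_w$ be the rational span of the sequences $S_I$ with $|I|=w$. The $S_I$ are linearly independent (see \cite[Lemma 2.1]{HMSW}), and the harmonic product \cite{H} shows that $\Hs_v\Hs_w\subset\Hs_{v+w}$. The sequences $\Om_I$ are related to the $S_I$ by a unitriangular matrix, so those of weight $w$ form another basis of $\Hs_w$. The coefficient of $\de^j$ in $\Om_I(n;\de)$ lies in $\Hs_{|I|+j}$.

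For a sequence $f$, write $\Delta f(n)=f(n)-f(n-1)$ and $\mu f(n)=\frac12(f(n)+f(n-1))$. Separating the terms with $n_1=n$ gives
\begin{equation}\label{rec}
\Delta\Om_{(i,I)}=(n+\de)^{-i}\mu\Om_I .
\end{equation}
The following closure property is essentially that of \cite{Y}.

\begin{thm}
If $I$ and $J$ are odd, then $\Om_I(n;\de)\Om_J(n;\de)$ is a rational combination of the $\Om_K(n;\de)$ with $K$ odd and $|K|=|I|+|J|$. The coefficients are independent of $n$ and $\de$.
\end{thm}
\begin{proof}
We use induction on the sum of the lengths. At the same time we prove that $\mu\Om_I\,\mu\Om_J$ is a combination of terms $(n+\de)^{-2p}\mu\Om_K$ with $K$ odd, $p\ge0$ and $2p+|K|=|I|+|J|$. Both statements are clear if $I$ or $J$ is empty, so let $I=(i,I')$ and $J=(j,J')$. By equation (\ref{rec}),
$$
\Delta(\Om_I\Om_J)=(n+\de)^{-i}\mu\Om_{I'}\,\mu\Om_J+(n+\de)^{-j}\mu\Om_I\,\mu\Om_{J'}.
$$
Apply the induction hypothesis on the right and sum over $n$ to get the first statement. The second then follows from
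$$
\mu\Om_I\,\mu\Om_J=\mu(\Om_I\Om_J)-\tfrac14(n+\de)^{-i-j}\mu\Om_{I'}\,\mu\Om_{J'},
$$
since $i+j$ is even.
\end{proof}

Odd compositions will enter our problem through the next result.

\begin{thm}
Let $T_1,T_2,\dots$ be operators on a rational vector space, and suppose that $T(\eta)=1+\sum_jT_j\eta^j$ satisfies $T(\eta)T(-\eta)=1$. Then there are operators $X_1,X_3,X_5,\dots$ such that, for all $n$,
$$
T(\eta_1)\cdots T(\eta_n)=\sum_{I\ \mathrm{odd}}\ \sum_{n\ge n_1\ge\dots\ge n_k\ge1}2^{-e}\eta_{n_1}^{i_1}\cdots\eta_{n_k}^{i_k}\,X_{i_k}\cdots X_{i_1}.
$$
Each $X_i$ is a rational combination of products $T_{j_1}\cdots T_{j_r}$ with $j_1+\dots+j_r=i$.
\end{thm}
\begin{proof}
Let $X=\sum_iX_i\eta^i$ be the Cayley transform $2(T-1)(T+1)^{-1}$. Replacing $T$ by $T^{-1}$ changes its sign, so $X_i=0$ for even $i$. Also $T=1+\sum_{r\ge1}2^{1-r}X^r$, and the formula follows on multiplying out.
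\end{proof}

\section{The Bethe Equations}
Let $\Op=\C[[g]]$, and set
$$
x(u)=\frac u2\Bigl(1+\sqrt{1-4g^2/u^2}\Bigr),\qquad x^\pm=x(u\pm\tfrac i2),
$$
with the square root expanded in powers of $g$. In the conventions of \cite{KLRSV}, the twist-three equations for $u_1,\dots,u_M\in\Op$ are
\begin{equation}\label{bethe}
\left(\frac{x_k^+}{x_k^-}\right)^3=\prod_{j\ne k}\frac{x_k^--x_j^+}{x_k^+-x_j^-}\cdot\frac{1-g^2/(x_k^+x_j^-)}{1-g^2/(x_k^-x_j^+)}\,e^{2i\theta(u_k,u_j)}.
\end{equation}
The dressing phase is $\theta(u,v)=\sum_{r,s\ge2}\beta_{rs}\chi_r(u)\chi_s(v)$, where
$$
\chi_r(u)=\frac i{r-1}\bigl((x^+)^{1-r}-(x^-)^{1-r}\bigr),\qquad
\beta_{rs}=\sum_{p\ge1}\beta_{rsp}\,\zt(2p+1)\,g^{r+s+2p-1}.
$$
The numbers $\beta_{rsp}$ are given in \cite{BES}. We need only that they are rational, antisymmetric in $r$ and $s$, and zero when $r+s$ is even.

Let $M$ be even. By the ground state we mean a solution of (\ref{bethe}) whose constant terms are distinct real numbers, placed symmetrically about $0$. We prove below that it is unique, and its existence will come out of \S5. Its anomalous dimension is
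$$
\ga(M)=2g^2\sum_{k=1}^M\chi_2(u_k).
$$

It is convenient to put $u=i(z-\frac12)$, so that the real axis becomes the line $\operatorname{Re}z=\frac12$ and $u\mapsto-u$ becomes $z\mapsto1-z$. The Baxter polynomial is
$$
Q(z)=\prod_{k=1}^M(1-z/z_k)=1+q_1z+q_2z^2+\cdots.
$$
At $g=0$ the equations (\ref{bethe}) say that
\begin{equation}\label{one}
z^3Q(z+1)+(z-1)^3Q(z-1)=\tau(z)Q(z)
\end{equation}
for some polynomial $\tau$. The following facts are standard, but we include the short proofs.

\begin{thm}
If a nonzero $Q\in\C[z]$ satisfies (\ref{one}), then its zeros are simple and lie on the line $\operatorname{Re}z=\frac12$. For each even $M$ there is at most one ground state, up to the order of the $u_k$.
\end{thm}
\begin{proof}
Let $z_0$ be a zero of largest real part. Then $Q(z_0+1)\ne0$ and $|Q(z_0+1)|\ge|Q(z_0-1)|$. If $\operatorname{Re}z_0>\frac12$, then also $|z_0|>|z_0-1|$, which contradicts (\ref{one}). Zeros to the left of the line are excluded in the same way. On the line, $F(z)=z^3Q(z+1)/((z-1)^3Q(z-1))$ is finite and nonzero, and
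$$
\frac{F'(z)}{F(z)}=\frac3{z(1-z)}+\sum_j\frac2{1-(z-z_j)^2}>0.
$$
A multiple zero of $Q$ would be a multiple zero of $F+1$, so there is none.

Now let $Q$ come from a ground state at $g=0$, so that $Q(1-z)=Q(z)$ and $\tau(1-z)=-\tau(z)$. Comparing leading terms in (\ref{one}) gives
$$
\tau(z)=z^3+(z-1)^3+M(M+2)(z-\tfrac12).
$$
The same comparison shows that every nonzero polynomial solution with this $\tau$ has degree $M$. Hence two monic solutions coincide, and the constant terms of the $z_k$ are determined. At these values the logarithmic Jacobian of (\ref{bethe}) has the quadratic form
$$
\sum_k\frac{3v_k^2}{z_k(1-z_k)}+\sum_{j<k}\frac{2(v_j-v_k)^2}{1-(z_j-z_k)^2}.
$$
This is positive definite, so the higher coefficients are determined too.
\end{proof}

Next we put (\ref{bethe}) in Baxter form (cf.\ \cite{Be}). We assign degree $1$ to $g$ and $z$, and degree $-r$ to $q_r$ and $\zt(r)$. In statements about degree and weight, the zeta values are regarded as indeterminates.

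\begin{thm}
There are series $G_1,G_2,\dots$ in $g^2$, whose coefficients are rational polynomials in the $q_r$ and the odd zeta values, with the following properties. Each $G_k$ is homogeneous of degree $k$ and independent of $M$. Suppose that the $u_k\in\Op$ have distinct real constant terms and that $\{u_k\}=\{-u_k\}$. Then, with $A(z)=z^3+\sum_{k\ge1}G_kz^{3-k}$, the equations (\ref{bethe}) are equivalent to
\begin{equation}\label{AQ}
A(z_k)Q(z_k+1)=A(1-z_k)Q(z_k-1),\qquad 1\le k\le M,
\end{equation}
and for a solution we have $\ga(M)=2G_1$.
\end{thm}
\begin{proof}
Let $y(z)=\frac z2(1+\sqrt{1+4g^2/z^2})$, so that $x^+=iy(z)$ and $x^-=-iy(1-z)$. Put $Y_p=\sum_jy(z_j)^{-p}$. We have
$$
\chi_r(u)=\frac{i^{2-r}}{r-1}\bigl(y(z)^{1-r}+(-1)^ry(1-z)^{1-r}\bigr).
$$
Since $\{z_j\}=\{1-z_j\}$, the sum $\sum_j\chi_s(u_j)$ is zero for odd $s$, and is $2i^{2-s}Y_{s-1}/(s-1)$ for even $s$. In particular $\ga(M)=4g^2Y_1$. Also $2i\sum_j\theta(u,u_j)=E(z)-E(1-z)$, where
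$$
E(z)=\sum_{\substack{r\ge3\text{ odd}\\ s\ge2\text{ even}}}\frac{4\,i^{5-r-s}\beta_{rs}Y_{s-1}}{(r-1)(s-1)}\,y(z)^{1-r}.
$$
Note that $i^{5-r-s}=\pm1$ here.

By the identity $u-v=(x(u)-x(v))\bigl(1-g^2/(x(u)x(v))\bigr)$, the first fraction on the right of (\ref{bethe}) equals the second multiplied by $(z_k-z_j-1)/(z_k-z_j+1)$. The product of these last factors over $j\ne k$ is $-Q(z_k-1)/Q(z_k+1)$. Thus (\ref{bethe}) becomes (\ref{AQ}) with
\begin{equation}\label{A}
A(z)=y(z)^3\,e^{-E(z)}\prod_j\Bigl(1-\frac{g^2}{y(z)y(z_j)}\Bigr)^{-2}.
\end{equation}

The logarithm of the product in (\ref{A}) is $2\sum_{p\ge1}g^{2p}Y_p\,y(z)^{-p}/p$. By Newton's identities, $\sum_jz_j^{-r}$ is a universal polynomial of degree $-r$ in the $q$'s, so $Y_p$ is a universal series of degree $-p$. As $\beta_{rs}$ has degree $r+s-2$, it follows that $A$ is homogeneous of degree $3$. Finally, $y(z)/z$ and $e^{-E(z)}$ are both $1+O(z^{-2})$, so $G_1=2g^2Y_1$.
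\end{proof}

\section{A Reversible Transformation}
For the moment we forget that $A$ depends on $Q$ and that $Q$ is a polynomial. By a pair $(A,Q)$ we mean series
$$
A=z^3+\sum_{k\ge1}a_kz^{3-k},\qquad Q=1+\sum_{r\ge1}q_rz^r,
$$
with $a_k\in g^k\Op$ and $q_r\in\Op$. We compute in the ring $\C((z))[[g]]$, and write $\bar f(z)=f(-z)$.

For $t\in\Op$, a partner of $(A,Q)$ with slope $t$ is an element
$$
B=z^3+tz^2+b_2z+b_3+b_4z^{-1}+\cdots
$$
of this ring satisfying two conditions:
\begin{itemize}
\item[P1.] $BQ-A\bar Q$ contains no negative powers of $z$;
\item[P2.] $D=B\bar B-A\bar A$ contains no positive powers of $z$.
\end{itemize}
Condition (P1) says that $B$ has the same polar part as $A\bar Q/Q$. So it determines $b_4,b_5,\dots$, independently of $t$. Since $D$ is even, (P2) amounts to
\begin{equation}\label{b}
t^2-2b_2=a_1^2-2a_2,\qquad 2tb_3-b_2^2-2b_4=2a_1a_3-a_2^2-2a_4 .
\end{equation}
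Hence there is exactly one partner with slope $t$ when $t$ is a unit of $\Op$.

Assume that $t$ is a unit. Let $D_0$ and $c$ be the coefficients of $z^0$ in $D$ and in $BQ-A\bar Q$. Modulo $g$ we have $B\equiv z^3+tz^2+\frac12t^2z+\frac18t^3$, whence $D\equiv t^6/64$ and $c\equiv t^3/8$. So $D$ and $c$ are invertible, and we may define
$$
\Phi_t(A,Q)=\Bigl(\frac{D_0}{D}A,\ \frac{BQ-A\bar Q}{c}\Bigr).
$$

Give $a_k$ degree $k$, and as before give $q_r$ degree $-r$. For an integer $d$, let $\F_d$ be the space of possibly infinite rational combinations of monomials of degree $d$ in these variables, and let $\F=\bigoplus_d\F_d$. We call the degree of a monomial in the $a$'s alone its $a$-degree. Only finitely many monomials of degree $d$ have a given $a$-degree, and that $a$-degree is at least $d$. Hence any $f\in\F_d$ can be evaluated at a pair, and its value lies in $g^{\max(d,0)}\Op$.

\begin{thm}
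$\Phi_t$ takes pairs to pairs and leaves $a_1$ unchanged. There are operators $T_j$ on $\F$, with $T_0=1$ and $T_j\F_d\subset\F_{d+j}$, such that
$$
f(\Phi_t(A,Q))=\sum_{j\ge0}t^{-j}\,(T_jf)(A,Q)
$$
for all $f\in\F$, all pairs $(A,Q)$ and all units $t$.
\end{thm}
\begin{proof}
Treat $t$, the $a_k$ and the $q_r$ as indeterminates, and give $t$ degree $1$. Then $A$, $Q$ and $B$ are homogeneous, of degrees $3$, $0$ and $3$. Write $O(t^{-1})$ for any series with rational coefficients in which every term contains a negative power of $t$. By (\ref{b}) we have $t^{-3}B=\frac18+O(t^{-1})$, and so
$$
t^{-6}D=\tfrac1{64}+O(t^{-1}),\qquad t^{-3}(BQ-A\bar Q)=\tfrac18Q+O(t^{-1}).
$$
The series $t^{-6}D$ and $t^{-3}c$ have degree $0$ and contain no positive powers of $z$ or $t$. Each of their nonconstant terms therefore has positive $a$-degree, and they can be inverted by geometric series. It follows that the coefficients of $\Phi_t(A,Q)$ are
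$$
a_k'=a_k+O(t^{-1}),\qquad q_r'=q_r+O(t^{-1}),
$$
and are homogeneous of degrees $k$ and $-r$.

Every term of $a_k'$ has $a$-degree at least $k$. This shows that $\Phi_t(A,Q)$ is a pair. It also shows that the $a_k'$ and $q_r'$ can be substituted into any $f\in\F_d$, and we let $T_jf$ be the coefficient of $t^{-j}$ in the result. Finally, $a_1'=a_1$ because $D_0/D=1+O(z^{-2})$.
\end{proof}

\begin{thm}
Let $(A',Q')=\Phi_t(A,Q)$, and let $B'$ be its partner with slope $-t$. Then
\begin{equation}\label{back}
B'Q'-A'\bar Q'=-\frac{D_0}{c}\,Q.
\end{equation}
Moreover $\Phi_{-t}\Phi_t$ is the identity, and $T(\eta)=\sum_jT_j\eta^j$ satisfies $T(\eta)T(-\eta)=1$.
\end{thm}
\begin{proof}
We claim that $B'=-D_0\bar B/D$. This series begins $z^3-tz^2$, and with it the left side of (\ref{back}) is
$$
\frac{D_0}{cD}\bigl[-\bar B(BQ-A\bar Q)-A(\bar B\bar Q-\bar AQ)\bigr]=-\frac{D_0}{c}\,Q.
$$
Also $B'\bar B'-A'\bar A'=D_0^2/D$ contains no positive powers of $z$. So (P1) and (P2) hold, which proves the claim and (\ref{back}). The coefficient of $z^0$ in $D_0^2/D$ is $D_0$, and the definition now gives $\Phi_{-t}(A',Q')=(A,Q)$.

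By Theorem 4.1, it follows that $f$ and $T(t^{-1})T(-t^{-1})f$ agree at every pair. Take $a_k=\al_kg^k$, and let $t\ne0$, the $\al_k$ and the $q_r$ be arbitrary complex numbers. The coefficient of each power of $g$ is then a polynomial identity, so the two series agree formally.
\end{proof}

We now iterate, starting from $Q=1$. With the slopes in the right arithmetic progression, the results are polynomials.

\begin{thm}
Let $(A_0,Q_0)$ be a pair with $Q_0=1$, and put $\de=a_1/2$ and $m_n=2(n+\de)$. For $n\ge1$ define
\begin{equation}\label{iter}
(A_n,Q_n)=\Phi_{-m_n}(A_{n-1},Q_{n-1}).
\end{equation}
Then $Q_n$ is a polynomial of degree $2n$ whose leading coefficient is a unit, and $Q_n(1-z)=Q_n(z)$. Further, there is $B_n\in\C[z,z^{-1}][[g]]$, congruent modulo $g$ to a polynomial, such that
\begin{equation}\label{baxter}
A_n(z)Q_n(z+1)-A_n(1-z)Q_n(z-1)=\bigl(B_n(z)-B_n(1-z)\bigr)Q_n(z).
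\end{equation}
\end{thm}
\begin{proof}
For $n\ge1$, let $B_n$ be the partner of $(A_n,Q_n)$ with slope $m_n$. Let $B_0=A_0$, which is a partner of $(A_0,1)$ with slope $m_0$. Put $R_n=B_nQ_n-A_n\bar Q_n$. Then $R_0=0$, and by (\ref{back}) $R_n$ is an $\Op$-multiple of $Q_{n-1}$ for $n\ge1$.

Let $C_n$ be the partner of $(A_n,Q_n)$ with slope $-m_{n+1}$. It has the same polar part as $B_n$. The first equation of (\ref{b}) and the relation $m_{n+1}-m_n=2$ give
\begin{align*}
C_n-B_n&=-(m_{n+1}+m_n)z^2+\tfrac12(m_{n+1}^2-m_n^2)z+\kappa_n\\
&=(m_{n+1}+m_n)\,z(1-z)+\kappa_n
\end{align*}
for some $\kappa_n\in\Op$. By definition, $Q_{n+1}$ is a unit multiple of
$$
C_nQ_n-A_n\bar Q_n=(C_n-B_n)Q_n+R_n.
$$
Since $m_{n+1}+m_n$ is a unit, the assertions about $Q_n$ follow by induction.

In particular $\bar Q_n(z)=Q_n(z+1)$, so $R_n(z)=B_n(z)Q_n(z)-A_n(z)Q_n(z+1)$. Equation (\ref{baxter}) is now the statement $R_n(z)=R_n(1-z)$.
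\end{proof}

\section{Uniform Weight at All Orders}
It remains to choose $A_0$ so that $A_n$ is the series that Theorem 3.2 attaches to $Q_n$. The choice can be made by a single formula valid for all $n$.

\begin{thm}
The ground state exists for every even $M=2n\ge2$, and
\begin{equation}\label{main}
\ga(2n)=\sum_{\ell\ge1}g^{2\ell}P_\ell\bigl(n;\tfrac14\ga(2n)\bigr).
\end{equation}
Here $P_\ell(n;\de)$ is a rational combination, with coefficients independent of $n$, of products
$$
\zt(k_1)\cdots\zt(k_p)\,\Om_I(n;\de),\qquad k_1+\dots+k_p+|I|=2\ell-1,
$$
in which $p\ge0$, the $k_j\ge3$ are odd, and $I$ is odd.
\end{thm}
\begin{proof}
Let $\al=(\al_1,\al_2,\dots)$ be the coefficients of $A_0$ in the iteration (\ref{iter}), and let $f\in\F_d$. By Theorem 4.1,
$$
f(A_n,Q_n)=\bigl(T(-m_1^{-1})\cdots T(-m_n^{-1})f\bigr)(A_0,1).
$$
Theorems 4.2 and 2.2 turn this into
\begin{equation}\label{fI}
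f(A_n,Q_n)=f(A_0,1)+\sum_I\Om_I(n;\al_1/2)\,f_I(\al).
\end{equation}
Here and below $I$ runs over the nonempty odd compositions, and $f_I$ is obtained from $(-2)^{-|I|}X_{i_k}\cdots X_{i_1}f$ by setting all the $q_r$ to zero. Thus $f_I$ is a rational polynomial, independent of $n$ and homogeneous of degree $d+|I|$. In particular it is zero if $d+|I|<0$, and the sum converges in $\Op$.

Now introduce indeterminates $\omega_I$ of weight $|I|$ and degree $-|I|$. Consider the system
\begin{equation}\label{sys}
\al_k=G_k(q^*)-\sum_I\omega_I\,(a_k)_I(\al)\quad(k\ge1),\qquad\text{where}\quad q_r^*=\sum_I\omega_I\,(q_r)_I(\al).
\end{equation}
We solve it in the ring of polynomials over $\Q[g^2]$ in the $\omega_I$ and the odd zeta values, completed with respect to weight. The right side makes sense there, because $q_r^*$ has no terms of weight less than $r$. Every occurrence of $\al$ on the right is multiplied by some $\omega_I$. So the system determines the terms of weight $w$ in the $\al_k$ from those of lower weight, and it has a unique solution. By the same induction, $\al_k$ is homogeneous of degree $k$. In other words, its terms of weight $w$ carry the factor $g^{k+w}$. In particular
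$$
2\al_1=\sum_{\ell\ge1}g^{2\ell}p_\ell,
$$
where $p_\ell$ is a polynomial of weight $2\ell-1$ in the $\omega_I$ and the zeta values. Let $P_\ell(n;\de)$ be the result of substituting $\Om_I(n;\de)$ for $\omega_I$ in $p_\ell$. By Theorem 2.1 it has the required form.

Fix $n$, and give the zeta values their numerical values. The equation
$$
4\de=\sum_{\ell\ge1}g^{2\ell}P_\ell(n;\de)
$$
has a unique solution $\de\in g^2\Op$. Substituting $\omega_I=\Om_I(n;\de)$ in the solution of (\ref{sys}), we obtain elements $\al_k\in g^k\Op$ with $\al_1=2\de$. Use these as the coefficients of $A_0$, and form $(A_n,Q_n)$. By (\ref{fI}), the coefficients of $Q_n$ are the $q_r^*$. Then (\ref{fI}) and (\ref{sys}) show that
$$
A_n=z^3+\sum_{k\ge1}G_k(q^*)z^{3-k}.
$$

Modulo $g$, equation (\ref{baxter}) has the form (\ref{one}). By Theorem 3.1 and Hensel's lemma, $Q_n$ has $2n$ zeros $z_k\in\Op$, whose constant terms are distinct and lie on the line $\operatorname{Re}z=\frac12$. These zeros are permuted by $z\mapsto1-z$. Both $z_k$ and $1-z_k$ are units, so we may put $z=z_k$ in (\ref{baxter}), and this gives (\ref{AQ}). By Theorem 3.2 we have found the ground state. Since $a_1$ is unchanged by the iteration, $\ga(2n)=2G_1(q^*)=2\al_1=4\de$, which is (\ref{main}).
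\end{proof}

Removing the shift gives the statement proposed in \cite{B,KLRSV}.

\begin{thm}
For every $\ell\ge1$, the sequence $n\mapsto\ga_\ell(2n)$ is a rational combination of products $\zt(k_1)\cdots\zt(k_p)S_I(n)$ of total weight $2\ell-1$, where the $k_j\ge3$ are odd and all parts of $I$ are positive.
\end{thm}
\begin{proof}
The coefficient $P_{\ell,j}$ of $\de^j$ in $P_\ell(n;\de)$ is such a combination, of weight $2\ell-1+j$. By (\ref{main}),
$$
\ga_\ell=\sum_{j\ge0}4^{-j}\sum_{\substack{\ell_0+\dots+\ell_j=\ell\\ \ell_0,\dots,\ell_j\ge1}}P_{\ell_0,j}\,\ga_{\ell_1}\cdots\ga_{\ell_j}.
$$
By induction on $\ell$ and the harmonic product, each term is a combination of the stated kind, of weight
$$
(2\ell_0-1+j)+(2\ell_1-1)+\dots+(2\ell_j-1)=2\ell-1.\qedhere
$$
\end{proof}

\begin{remark}
The proof gives an algorithm for $P_\ell$ that requires no fitting. It also justifies the fitting procedure: if the computed values of $\ga_\ell(2n)$ are matched by only one expression of the form in Theorem 5.2, then that expression is correct for all $n$.
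\end{remark}

\section{Reciprocity}
In this section $x=n+\frac12$. By the Euler--Maclaurin formula, each $f\in\Hs_w$ has an asymptotic expansion $\hat f\in\R[\log x][[x^{-1}]]$. We call such a series even (or odd) if it involves only even (or odd) powers of $x^{-1}$. One says that $f$ respects reciprocity if $\hat f$ is even, i.e., if it can be expanded in integral powers of $n(n+1)=x^2-\frac14$ and its logarithm.

Let $\sigma_if(n)=\sum_{j=1}^nj^{-i}\mu f(j)$, so that $\Om_{(i,I)}=\sigma_i\Om_I$. The following parity rule underlies the results of \cite{BDM,BF}.

\begin{thm}
Suppose that $\hat f$ is even or odd. Then, up to an additive constant, $\widehat{\sigma_if}$ has the same parity as $\hat f$ if $i$ is odd, and the opposite parity if $i$ is even. In particular, $\Om_I$ respects reciprocity when $I$ is odd.
\end{thm}
\begin{proof}
With $\partial=d/dx$, the definition of $\sigma_i$ gives
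$$
2\sinh(\partial/2)\,\widehat{\sigma_if}=x^{-i}\cosh(\partial/2)\,\hat f.
$$
The operator $\partial$ reverses parity, and $\sinh(\partial/2)$ annihilates only the constants.
\end{proof}

We can now derive reciprocity in its customary form, in which $M$ is replaced by $M+\frac12\ga$. Write $\hat\ga(x)$ for the expansion of $\ga(2n)$, taken order by order in $g$.

\begin{thm}
There is a series $\mathcal P(x)=\sum_{\ell\ge1}\mathcal P_\ell(x)g^{2\ell}$ such that
$$
\hat\ga(x)=\mathcal P\bigl(x+\tfrac14\hat\ga(x)\bigr),
$$
where each $\mathcal P_\ell$ is a real combination of the $\hat\Om_I$ with $I$ odd. In particular, every $\mathcal P_\ell$ is even.
\end{thm}
\begin{proof}
Let $W$ be the real span of the $\hat\Om_I$ with $I$ odd; it is an algebra by Theorem 2.1. The expansions of the $\Om_I(n;\de)$ and the series $\hat\Om_I(x+\de)$ satisfy the same recursion (\ref{rec}). By induction on length, the expansion of $\Om_I(n;\de)$ is therefore
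$$
\sum_{I=(J,K)}c_K(\de)\,\hat\Om_J(x+\de)
$$
for certain constants of summation $c_K(\de)\in\R[[\de]]$, with $c_\emptyset=1$.

Hence (\ref{main}) gives $\hat\ga=H(x+\frac14\hat\ga,\hat\ga)$ for some $H(x,v)\in g^2W[[v,g^2]]$. Let $\mathcal P\in g^2W[[g^2]]$ be the unique solution of $\mathcal P=H(x,\mathcal P)$. Then $\hat\ga$ and $\mathcal P(x+\frac14\hat\ga)$ both solve $v=H(x+\frac14\hat\ga,v)$, and so they are equal.
\end{proof}

The $\Om_I$ with $I$ odd, and their alternating analogues, are commonly used as a basis for sums that respect reciprocity (see \cite{BF,LRV}). They are not a complete basis. For example, Euler's evaluations in weight four give
$$
\lim_{n\to\infty}\Om_{2,1,1}(n)=\zt(2,1,1)+\tfrac12\zt(3,1)+\tfrac12\zt(2,2)+\tfrac14\zt(4)=\tfrac74\zt(4).
$$
By Theorem 6.1, the expansion of $4\Om_{2,1,1}-7\Om_4$ is odd, and so $4\Om_{2,2,1,1}-7\Om_{2,4}$ respects reciprocity. The next result shows that such sums far outnumber those with odd indices. Thus the restriction to odd indices does not follow from reciprocity and uniform weight.

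\begin{thm}
For $w\ge3$, the elements of $\Hs_w$ that respect reciprocity form a space of dimension at least $2^w/20$.
\end{thm}
\begin{proof}
Let $V_w^+$ and $V_w^-$ be the subspaces of $\Hs_w$ with even and with odd expansions. Let $v_w^\pm$ be their dimensions and put $v_w=v_w^++v_w^-$, so that $v_0=1$. For $w\ge1$ we have $\Hs_w=\bigoplus_i\sigma_i\Hs_{w-i}$, and each $\sigma_i$ is injective. Set
$$
U_w^\pm=\bigoplus_{i\text{ odd}}\sigma_iV_{w-i}^\pm\ \oplus\bigoplus_{i\text{ even}}\sigma_iV_{w-i}^\mp .
$$
By Theorem 6.1, $U_w^+\subset V_w^+$. Also, each element of $U_w^-$ converges as $n\to\infty$, and lies in $V_w^-$ if its limit is zero.

The limit of a convergent element of $\Hs_w$ is a rational combination of multiple zeta values of weight $w$ \cite{IKZ}. These span a space of dimension at most $d_w$, where $\sum_wd_wt^w=1/(1-t^2-t^3)$ \cite{T,DG}. Therefore
$$
v_w\ge s_{w-1}-d_w,\qquad\text{where}\quad s_w=v_0+\dots+v_w.
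$$
Since $\sum_{j\ge1}d_j2^{-j}=\frac35$ and $d_1\le d_2\le\cdots$, induction gives
$$
2^{1-w}s_{w-1}\ge1-\sum_{j=1}^{w-1}d_j2^{-j}=\frac25+\sum_{j\ge w}d_j2^{-j}\ge\frac25+2^{1-w}d_w.
$$
Thus $v_w\ge2^w/5$. Finally, $V_w^+$ contains $\sigma_1\sigma_1V_{w-2}^+\oplus\sigma_2V_{w-2}^-$, so $v_w^+\ge v_{w-2}\ge2^w/20$.
\end{proof}

\section{Calculations Through Two Loops}
To illustrate the method we compute $P_1$ and $P_2$, working modulo $g^4$. By (\ref{A}), the series $A_n$ has $a_1=O(g^2)$, $a_2\equiv3g^2$, and $a_k\equiv0$ for $k\ge3$. For such a pair $A$ and $B$ have no polar part, so $D\equiv D_0$ and the transformation does not change $A$. Running (\ref{iter}) backwards, we see that all the $A_j$ are congruent.

At the $j$th step put $m=2(j+\de)$. Equations (\ref{b}) give
$$
b_2\equiv\tfrac12m^2+3g^2,\qquad b_3\equiv-\tfrac18m^3-\tfrac32mg^2.
$$
The ratio $Q_j/Q_{j-1}$ is proportional to $B-A\bar Q_{j-1}/Q_{j-1}$. Its coefficient of $z$ is therefore
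$$
\frac{b_2-a_2}{b_3}\equiv-\frac4m+\frac{48g^2}{m^3},
$$
and at $g=0$ it equals $1-4z/m+8z^2/m^2+O(z^4)$. Taking logarithms and summing over $j$, we find
$$
\sum_kz_k^{-1}=2\Om_1-6g^2\Om_3+O(g^4),\qquad \sum_kz_k^{-3}=-4\Om_3+O(g^2),
$$
where the $\Om$'s are evaluated at $(n;\de)$. Since $1/y(z)=z^{-1}-g^2z^{-3}+O(g^4)$, it follows that
$$
\ga(2n)=4g^2Y_1=8g^2\Om_1(n;\de)-8g^4\Om_3(n;\de)+O(g^6).
$$
Thus $P_1=8\Om_1$ and $P_2=-8\Om_3$. Substituting $\de=2g^2S_1(n)+O(g^4)$ recovers (\ref{low}).

\end{document}
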